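\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp criterion for the contraction of description in
higher-order generalized hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heat transport in a dilute solute weakly coupled to a thermal bath is
considered in the Higher-Order Generalized Hydrodynamics of order $r$,
which retains the densities of particles and energy and their first $r$
fluxes. It has been conjectured that this contraction is admissible above
the wavelength $v\sqrt{\theta_r\theta_{r+1}}$, built from the thermal
velocity and two Maxwell times. We calculate the largest error that the
contraction makes over all times. It is proved to be an explicit function
of $r^{3/2}/k$, up to a remainder $O(r^{-1/2+\eta})$, for any $\eta>0$,
which is uniform in the wavenumber $k$. The result holds for every mass
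ratio and keeps the full velocity dependence of the collision term. The
frontier wavelength therefore decreases as $r^{-3/2}$, with a coefficient
that is obtained exactly. At large order the conjectured criterion is false
with the published Maxwell times, and sufficient but not sharp when they are
replaced by relaxation times. Heating by a periodic pattern and by a laser
spot are discussed.
\end{abstract}

\maketitle

\section{Introduction}

When heat is deposited in a fluid on a scale comparable with the mean free
path, or smaller, neither Fourier's law nor the Maxwell-Cattaneo equation
describes the ensuing motion. Higher-Order Generalized Hydrodynamics (HOGH)
treats such conditions by taking the fluxes of all orders as independent
variables \cite{Ded,Silva}, in the spirit of Grad's method \cite{Grad}. Any
calculation must stop at a finite order $r$. One then needs to know down to
which wavelength this contraction of description can be trusted.

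Rodrigues, Silva, Ramos and Luzzi \cite{Rod} derived the hierarchy for the
energy fluxes of a solute in a thermal bath. They found Maxwell times
$\theta_\ell$ decreasing as $\ell^{-2}$ (see also Ref.~\cite{MT}). Following
Ref.~\cite{Trunc}, they conjectured that the contraction of order $r$ is
admissible for wavelengths larger than a frontier given by
\begin{equation}
\lambda_{(r,r+1)}^{2}=v_0^{2}\,\theta_r\theta_{r+1},
\label{conj}
\end{equation}
where $v_0$ is the thermal velocity.

Related questions have been studied in numerical analysis. Sarna,
Giesselmann and Torrilhon \cite{Sarna} proved convergence of Grad's expansion
on finite time intervals, for bounded collision operators and under
regularity assumptions on the solution. Chen and Hauck \cite{Chen} obtained
error estimates at small Knudsen number for a model equation. These are
upper bounds, and they do not locate a frontier.

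The closest earlier work is in plasma physics. There it is known that a
truncated Hermite hierarchy returns spuriously to its initial state, and that
collisions can suppress this recurrence \cite{Grant,Parker,Pezzi}. Cai and
Wang \cite{Cai} proved that, at fixed order, a filter makes all nonuniform
modes decay. For a velocity-independent diffusion coefficient, Zocco and
Schekochihin \cite{Zocco} and Kanekar \emph{et al.} \cite{Kanekar} treated
the Hermite index as a continuous variable. They found that the spectrum is
cut off as $\exp[-(\ell/\ell_c)^{3/2}]$, with $\ell_c\propto k^{2/3}$ (see
Ref.~\cite{Gub} for a recent discussion). The exponent $3/2$ obtained below,
and the exponential form of our result for Brownian particles, are what this
formal argument suggests. We know of no earlier proof of a sharp criterion,
even in that case, and of no earlier expression for the error with the
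velocity-dependent collision term of a thermal bath.

We obtain here the error of the contraction, uniformly in time and in
wavenumber, for any mass ratio. Sections II and III fix the model. The
results are stated and derived in Section IV, with the technical estimates
placed in the Appendices. Section V gives the frontier wavelength, compares
it with Eq.~(\ref{conj}), and applies it to laser heating.

\section{Theoretical Background}

Consider particles of mass $m$ in a bath of particles of mass $M$ at inverse
temperature $\beta_0$. We write $x=m/M$, $v_0=(m\beta_0)^{-1/2}$ and
$\mathbf v=\mathbf p/mv_0$. We take the Markovian kinetic equation of
Refs.~\cite{Silva,Rod} without external forces, for a dilute solute, and with
collisions local in space. Thus we omit the terms bilinear in the
distribution $f_1$ and the corrections due to the finite range of the
potential (the coefficients $a_{L0}$ and $a_{L1}$ of Ref.~\cite{Rod}). What
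remains is the linear Landau equation \cite{Balescu}
\begin{equation}
\frac{\partial f_1}{\partial t}+v_0\mathbf v\cdot\nabla_{\mathbf r}f_1
=\frac1\theta\,\nabla_{\mathbf v}\cdot
\big[D(\mathbf v)(\nabla_{\mathbf v}+\mathbf v)f_1\big],
\label{kin}
\end{equation}
\begin{equation}
D_{ij}(\mathbf v)=\frac{3}{4\pi}\int_{|\boldsymbol\omega|=1}d\omega\;
\omega_i\omega_j\,e^{-(\boldsymbol\omega\cdot\mathbf v)^2/2x}.
\label{D}
\end{equation}
The potential enters only through the time $\theta$, which is
$(1+1/x)/|a_{\tau0}|$ in the notation of Ref.~\cite{Rod}. We allow
$0<x\le\infty$. The value $x=\infty$, for which $D$ is the unit tensor,
describes Brownian particles.

All derivatives of $D$ are bounded, and (Appendix A)
\begin{equation}
c\,w^{-3}\le D(\mathbf v)\le 1,\qquad w=(1+v^2)^{1/2}.
\label{Dbound}
\end{equation}
For finite $x$ fast particles are almost free, and no spectral gap will be
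assumed. Throughout, $c$ and $C$ are positive constants. They, and the
constants in the symbols $O(\cdot)$, may depend on $x$, on the initial
condition and on the fixed parameters of an estimate. They never depend on
the order $r$, the wavenumber or the time.

We measure time in units of $\theta$ and length in units of
$\Lambda=v_0\theta$. Let $\gamma=(2\pi)^{-3/2}e^{-v^2/2}$. A departure from
equilibrium $\gamma(\mathbf v)g(\mathbf v,t)e^{i\mathbf k\cdot\mathbf r}$,
with $\mathbf k$ along the first axis, has wavelength $\lambda=2\pi\Lambda/k$
and satisfies
\begin{equation}
\partial_tg=-Ag,\qquad A=ikv_1+L,\qquad
L=\sum_{i,j}a_i^\dagger D_{ij}a_j,\qquad g(0)=\phi .
\label{exact}
\end{equation}
Here $a_i=\partial/\partial v_i$, and $a_i^\dagger=v_i-a_i$ is its adjoint for
the product $\langle f,g\rangle=\int d^3v\,\gamma\bar fg$, whose norm is
written $\|\cdot\|$. From now on $\nabla$ acts on $\mathbf v$.

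The operator $N=\sum_ia_i^\dagger a_i$ gives the degree of a Hermite
polynomial, and $N_\perp=a_2^\dagger a_2+a_3^\dagger a_3$ gives its transverse
degree. We put
\begin{equation}
\|f\|_p=\|(1+N)^{p/2}f\|,\qquad \|f\|_L^2=\langle f,Lf\rangle,\qquad
\tilde f=f-\langle1,f\rangle .
\end{equation}
For integer $p$ the tensor of $p$-th derivatives satisfies
\begin{equation}
\|\nabla^pf\|^2=\langle f,N(N-1)\cdots(N-p+1)f\rangle ,
\label{fall}
\end{equation}
so $\|f\|_p$ is equivalent to $\sum_{l\le p}\|\nabla^lf\|$. It follows that
$\|v_if\|_p\le C\|f\|_{p+1}$ and $\|Lf\|_p\le C\|\tilde f\|_{p+2}$.

The initial condition $\phi$ is a fixed real polynomial with $\|\phi\|=1$ and
with definite transverse parity, $(-1)^{N_\perp}\phi=\pm\phi$. This covers
the two densities and every Cartesian component of their fluxes. We study
the response
\begin{equation}
\mathcal R(t)=\langle\phi,g(t)\rangle,\qquad \mathcal R(0)=1 .
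\end{equation}
For heating at uniform density, $\phi=(v^2-3)/\sqrt6$ and $\mathcal R(t)$ is
the relative amplitude of the temperature modulation.

\section{Evolution Equations and Maxwell Times}

Let $\mathcal P_r$ be the space of polynomials in $\mathbf v$ of degree at most
$r$. The densities of particles and energy and their fluxes up to order $r$
are the moments associated with
\begin{equation}
V_r=\mathcal P_r+v^2\mathcal P_r\subset\mathcal P_n,\qquad n=r+2 .
\end{equation}
Let $\Pi$ and $P$ be the orthogonal projections on $V_r$ and $\mathcal P_n$.

In the nonequilibrium ensemble formalism, the auxiliary distribution of this
contracted description is $\gamma$ times the exponential of an element of
$V_r$. We close the moment equations with this distribution and linearize,
which is Grad's closure. The HOGH of order $r$ is then
\begin{equation}
\partial_tg_r=-\Pi Ag_r,\qquad g_r\in V_r,\qquad g_r(0)=\phi,\qquad
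\mathcal R_r(t)=\langle\phi,g_r(t)\rangle ,
\label{contr}
\end{equation}
where $r$ is large enough that $\phi\in V_r$. All thermo-striction couplings
are included. What follows holds also for Grad's full system of degree $n$,
for which $\Pi=P$.

Since $L\ge0$, neither Eq.~(\ref{exact}) nor Eq.~(\ref{contr}) increases the
norm. Hence any trial function $G(t)\in V_r$ with $G(0)=\phi$ satisfies
\begin{equation}
\|g_r(t)-G(t)\|\le\int_0^tdt'\,\|\Pi(\partial_{t'}+A)G\| .
\label{Duh}
\end{equation}
The same inequality, without $\Pi$ and without the restriction to $V_r$,
holds for $g$.

The Maxwell times of Ref.~\cite{Rod} are defined by the coefficient of a flux
in its own equation, after the collision term has been expanded in powers of
the momentum. For finite $x$, Eq.~(39) of that paper gives
\begin{equation}
\theta_\ell\simeq5x\,\theta/\ell^{2}\qquad(\ell\to\infty).
\label{pub}
\end{equation}
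Powers of the momentum are not orthogonal, so these coefficients need not be
relaxation rates. The initial relaxation time of a normalized polynomial
$\psi$ of degree $\ell$ is $\theta/\|\psi\|_L^2$. It is at least
$\theta/\ell$, because $L\le N$.

For the orthogonalized longitudinal flux
$\psi=\mathrm{He}_\ell(v_1)/\sqrt{\ell!}$, this time $\theta^*_\ell$ is given
by (Appendix A)
\begin{equation}
\frac{\theta}{\theta_\ell^*}=\frac{3\ell}{\pi}\sqrt{\frac{x}{1+x}}
\int_0^1d\mu\,\mu^2\int_0^\pi d\varphi
\left(1-\frac{2\mu^2\sin^2\varphi}{1+x}\right)^{\ell-1}.
\label{Mt}
\end{equation}
(General matrix elements of the Landau operator are given in Ref.~\cite{Ji}.)
The right side equals $\ell$ for Brownian particles, and behaves as
$\frac32(x\ell/2\pi)^{1/2}$ for finite $x$. Despite this difference, the
frontier will turn out to have the same exponent in both cases.

\section{Contraction of Description}

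We define the error of the contraction, a scaling variable and a scaling
function by
\begin{equation}
E_r(k)=\sup_{t\ge0}|\mathcal R_r(t)-\mathcal R(t)|,\qquad
\alpha=\frac{n^{3/2}}{k},\qquad
\mathcal E(\alpha)=\int d^3v\,\gamma\,\phi^2\,
e^{-\frac23\alpha D_{11}(\mathbf v)} .
\end{equation}
We shall prove three statements, of which the last is the main result.

(i) \emph{For every $p>0$ and all $k\ge0$,}
\begin{equation}
\sup_{t\ge0}\|g_r(t)-g(t)\|\le C_p\left(\frac{1+k}{r^{3/2}}\right)^{p}.
\label{I}
\end{equation}

(ii) \emph{The error consists of a train of echoes. For fixed $\Sigma,\eta>0$,
uniformly in $k>0$ and $0\le kt\le\Sigma\sqrt n$,}
\begin{equation}
\mathcal R_r(t)-\mathcal R(t)=\sum_{j\ge1}\varsigma^{\,j}\,
\Phi_j(kt-2j\sqrt n)+O(r^{-1/2+\eta}),
\label{II}
\end{equation}
\emph{where $\varsigma$ is $(-1)^n$ times the transverse parity of $\phi$, and}
\begin{equation}
\Phi_j(s)=\int d^3v\,\gamma\,\phi^2\,e^{-isv_1}\,e^{-\frac23j\alpha D_{11}} .
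\end{equation}

(iii) \emph{For every $\eta>0$,}
\begin{equation}
\sup_{k>0}\left|E_r(k)-\mathcal E\!\left(\frac{(r+2)^{3/2}}{k}\right)\right|
\le C_\eta\,r^{-1/2+\eta}.
\label{III}
\end{equation}
\emph{In particular, along any sequence with $r\to\infty$, the error tends to
zero if and only if $k/r^{3/2}\to0$.}

The mechanism is as follows. Free motion produces the factor $e^{-iktv_1}$,
which occupies fluxes of order near $(kt)^2$. At $kt=\sqrt n$ the
perturbation reaches the last retained flux and is reflected, and at
$kt=2\sqrt n$ it is back in the densities. Collisions damp it on both
journeys, at a rate that depends on the velocity of the particle.

\subsection{The kinetic solution at short wavelengths}

Put $u_y=e^{-yD_{11}}\phi$ for $y\ge0$. Each velocity derivative of $u_y$ is
$e^{-yD_{11}}$ times a polynomial in $y$ whose coefficients grow at most
polynomially in $\mathbf v$. By Eq.~(\ref{Dbound}),
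$(1+y)^le^{-yD_{11}}\le Cw^{3l}$. Therefore, for all $p$ and $q$,
\begin{equation}
\|u_y\|_p\le C(1+y)^{-q},\qquad \|u_y-u_{y'}\|_p\le C|y-y'| .
\label{uy}
\end{equation}
In particular $\mathcal E(\alpha)=\|u_{\alpha/3}\|^2$ decreases faster than any
power of $\alpha$. We shall also use
\begin{equation}
e^{isv_1}Le^{-isv_1}=s^2D_{11}+sL_1+L,\qquad
L_1=i\sum_j(D_{1j}a_j-a_j^\dagger D_{j1}),
\label{conjL}
\end{equation}
and the bound, obtained by integration by parts,
\begin{equation}
|\langle\phi,e^{-isv_1}f\rangle|\le C|s|^{-l}\|f\|_l\qquad(l=1,2).
\label{osc}
\end{equation}

Let $k\ge1$, $\kappa=k^{1/3}$ and $\tau=\kappa^2t$. For an integer $J\ge1$ define
\begin{equation}
G_J=e^{-i\kappa\tau v_1}\sum_{l=0}^{J-1}\kappa^{-l}z_l(\tau),\qquad
(\partial_\tau+\tau^2D_{11})z_l=-\tau L_1z_{l-1}-Lz_{l-2},
\end{equation}
with $z_l=0$ for $l<0$, $z_0=u_{\tau^3/3}$, and $z_l(0)=0$ for $l\ge1$. The
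leading term contains the damping factor familiar from the theory of plasma
echoes \cite{Su}.

By induction, $z_l$ is $e^{-\tau^3D_{11}/3}$ times a polynomial in $\tau$
whose coefficients have polynomially bounded derivatives of all orders. As in
Eq.~(\ref{uy}), $\|z_l\|_p\le C(1+\tau)^{-q}$ for all $p$ and $q$.
Equation (\ref{conjL}) gives
\[
(\partial_t+A)G_J=\kappa^{2-J}e^{-i\kappa\tau v_1}
\left(\tau L_1z_{J-1}+Lz_{J-2}+\kappa^{-1}Lz_{J-1}\right).
\]
Consequently
\begin{equation}
\sup_t\|g-G_J\|\le\int_0^\infty dt\,\|(\partial_t+A)G_J\|\le C\kappa^{-J},
\qquad \|G_J\|_p\le\frac{C\kappa^p}{(1+\tau)^{2}} .
\label{WKB}
\end{equation}

Take $J=1$. By Eqs.~(\ref{uy}) and (\ref{osc}), replacing $z_0$ by $\phi$
changes $\langle\phi,G_1\rangle$ by at most
$C(\kappa\tau)^{-1}\min(1,\tau^3)\le C/\kappa$. Thus, for $k\ge1$ and all
$t\ge0$,
\begin{equation}
\mathcal R(t)=\Phi_0(kt)+O(k^{-1/3}).
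\label{Rex}
\end{equation}

\subsection{Wavelengths above the frontier}

We now prove (i). Its left side never exceeds $2$, so we may assume that $r$
is large and $k\le r^{3/2}$.

Let $\chi$ be the function of $N$ that equals $1$ for $N\le r/4$, vanishes for
$N\ge r/2$, and is linear in between. Its range lies in $V_r$, and
$\chi\phi=\phi$. The operator $v_1=a_1+a_1^\dagger$ changes $N$ by one unit.
Hence $[v_1,\chi]$ has norm $O(r^{-1/2})$ and annihilates the levels $N<r/8$.
Also $[L,\chi]=(1-\chi)L-L(1-\chi)$. It follows that, for $s=0,1$,
\begin{equation}
\|[A,\chi]f\|_s\le Cr^{-p/2}\left(kr^{-1/2}\|\tilde f\|_{p+s}
+\|\tilde f\|_{p+s+2}\right),\qquad \langle1,[A,\chi]f\rangle=0 .
\label{comm}
\end{equation}

Suppose first that $1+k\ge r^{1/4}$. We insert the trial function $\chi G_J$
in Eq.~(\ref{Duh}). Its residual is $\chi(\partial_t+A)G_J+[A,\chi]G_J$, and
$\|(1-\chi)G_J\|\le Cr^{-p/2}\|G_J\|_p$. Equations (\ref{WKB}) and
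(\ref{comm}) then give
\[
\sup_t\|g_r-g\|\le C\kappa^{-J}+C(\kappa/\sqrt r)^{p+1}+C(\kappa/\sqrt r)^{p}.
\]
With $J=6p$ the first term is $O(r^{-p/2})$. Since $p$ is arbitrary,
Eq.~(\ref{I}) follows in this range.

Suppose next that $1+k\le r^{1/4}$. This range contains the slow diffusive
motion, so the residual must be absorbed by the dissipation. In Appendix B
we prove
\begin{equation}
|\langle F,\tilde f\rangle|\le C\|F\|_1\|f\|_L
\label{Poin}
\end{equation}
for all $F$ and $f$, and, for all $k\ge0$ and integers $p\ge1$,
\begin{equation}
\sup_t\|g\|_p^2+\int_0^\infty dt\,\|\tilde g\|_p^2\le C(1+k)^{2p+1}.
\label{reg}
\end{equation}
The difference $e=g_r-\chi g$ vanishes at $t=0$ and satisfies
$\partial_te+\Pi Ae=-\Pi F$, with $F=[A,\chi]g$. Since $F$ is orthogonal to
the constants, Eq.~(\ref{Poin}) gives
\[
\tfrac12\tfrac{d}{dt}\|e\|^2+\|e\|_L^2\le C\|F\|_1\|e\|_L .
\]
By Eqs.~(\ref{comm}) and (\ref{reg}),
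\[
\sup_t\|e\|^2\le C\int_0^\infty dt\,\|F\|_1^2\le Cr^{-p}(1+k)^{2p+9}
\le Cr^{-p/2+9/4}.
\]
The same bound holds for $\|(1-\chi)g\|^2$, by Eq.~(\ref{reg}). The error is
thus smaller than any power of $1/r$, and (i) is proved.

\subsection{The echoes}

Fix $0<\eta<1/2$. If $\alpha\ge n^\eta$, then Eqs.~(\ref{I}) and (\ref{uy})
show that $E_r(k)$ and $\sum_{j\ge1}\mathcal E(j\alpha)$ are both $O(1/r)$.
Since $|\Phi_j|\le\mathcal E(j\alpha)$, statements (ii) and (iii) hold in that
case. We therefore assume $\alpha\le n^\eta$, which implies $k\ge1$. We shall
obtain remainders $O(n^{-1/2+2\eta})$. This suffices because $\eta$ is
arbitrary.

In the variable $\sigma=kt/\sqrt n$, Eq.~(\ref{contr}) reads
$\partial_\sigma g_r=-\Pi Bg_r$, where
\begin{equation}
B=i\sqrt n\,X+\alpha K,\qquad X=Pv_1P,\qquad K=n^{-1}PLP .
\end{equation}
We have $\|X\|\le2\sqrt n$ and $0\le K\le1$. Introduce the unitary operators
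\begin{equation}
U(\sigma)=e^{-i\sigma\sqrt nX},\qquad T_\xi=e^{-i\xi\sqrt n\,v_1},\qquad
S=(-1)^{n-N_\perp}.
\end{equation}
The first two describe free motion with and without contraction. The third
commutes with both, with $N$, and with multiplication by $D_{11}$.

Write $\sigma=2j+\xi$, with $j$ an integer and $|\xi|\le1$. We call $\sigma$
\emph{regular} if $|\xi|\le1-n^{-1/2+\eta}$. This excludes short intervals
around the reflections. In Appendix C we prove that, for regular $\sigma$ in
a fixed bounded interval and integers $p\ge6/\eta$,
\begin{align}
\|(1-P)T_\xi f\|_2&\le Cn^{-2}\|f\|_p,\label{loc}\\
\|U(\sigma)Pf-T_\xi S^jf\|&\le Cn^{-1/2}\|f\|_p.\label{free}
\end{align}
We also prove there that
\begin{equation}
\|(P-\Pi)f\|\le Cn^{-2}\|(1+N_\perp)^2f\| .
\label{harm}
\end{equation}

For regular $\sigma$, apply in turn Eqs.~(\ref{free}), (\ref{loc}),
(\ref{conjL}), and again Eq.~(\ref{free}). Up to terms of norm
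$O(n^{-1/2}\|f\|_p)$ one finds
\begin{equation}
KU(\sigma)Pf\approx KT_\xi S^jf\approx n^{-1}PLT_\xi S^jf
\approx\xi^2PT_\xi S^jD_{11}f\approx\xi^2U(\sigma)PD_{11}f .
\label{key}
\end{equation}
For any other $\sigma$, the two ends of this chain differ by at most $2\|f\|$.
We accordingly take
\begin{equation}
G(\sigma)=U(\sigma)Pu_{y(\sigma)},\qquad
y(\sigma)=\alpha\int_0^\sigma d\sigma'\,\xi(\sigma')^2
=\frac\alpha3\,(2j+\xi^3).
\end{equation}
Its residual is
\[
(\partial_\sigma+B)G=\alpha\left[KU(\sigma)Pu_y-\xi^2U(\sigma)PD_{11}u_y\right].
\]
By Eqs.~(\ref{uy}) and (\ref{key}), its norm is $O(\alpha n^{-1/2})$ at regular
times. At the remaining times it is $O(\alpha)$, and these have measure
$O(n^{-1/2+\eta})$ in $[0,\Sigma]$.

Since $U$ commutes with $N_\perp$, Eq.~(\ref{harm}) gives
$\|G-\Pi G\|\le Cn^{-2}$. As $\|B\|\le2n+\alpha$, replacing $G$ by $\Pi G$
adds only $O(1/n)$ to the residual. Equation (\ref{Duh}) therefore yields
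\begin{equation}
\|g_r-U(\sigma)Pu_{y(\sigma)}\|\le Cn^{-1/2+2\eta}
\qquad(0\le\sigma\le\Sigma).
\label{state}
\end{equation}

We can now evaluate the response for every $\sigma\in[0,\Sigma]$. For large
$n$ the times $-\xi/2$ and $2j+\xi/2$ are always regular, so
Eq.~(\ref{free}) gives
\[
\langle\phi,U(\sigma)Pu_y\rangle
=\langle U(-\xi/2)\phi,U(2j+\xi/2)Pu_y\rangle
=\varsigma^{\,j}\langle\phi,T_\xi u_y\rangle+O(n^{-1/2}).
\]
By Eqs.~(\ref{uy}) and (\ref{osc}), replacing $y(\sigma)$ by $2j\alpha/3$ costs
at most $C(|\xi|\sqrt n)^{-1}\alpha|\xi|^3\le C\alpha n^{-1/2}$. Hence
\begin{equation}
\mathcal R_r(t)=\varsigma^{\,j}\,\Phi_j(kt-2j\sqrt n)+O(n^{-1/2+2\eta}).
\end{equation}
The corresponding term with any other index $j'\ge0$ is at most
$C/[n(j-j')^2]$, by Eq.~(\ref{osc}) with $l=2$. All these terms may thus be
added at a cost $O(1/n)$. Subtracting Eq.~(\ref{Rex}), in which
$k^{-1/3}=\alpha^{1/3}n^{-1/2}$, we obtain (ii).

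\subsection{The error over all times}

We continue with $\alpha\le n^\eta$. For $\sigma\le2$ the terms $j\ge2$ of
Eq.~(\ref{II}) sum to $O(1/n)$. The term $j=1$ has modulus at most
$\mathcal E(\alpha)$, with equality at $\sigma=2$. The largest error in this
interval is therefore $\mathcal E(\alpha)+O(n^{-1/2+2\eta})$.

Later times are controlled by a symmetry. In a real orthonormal basis of
$V_r$ the matrix of $\Pi A\Pi$ is complex symmetric. Since $\phi$ is real,
\begin{equation}
\mathcal R_r(t)=\int d^3v\,\gamma\,g_r(\mathbf v,t/2)^2,\qquad
|\mathcal R_r(t)|\le\|g_r(t/2)\|^2 .
\end{equation}
The norm does not increase. For every $\sigma\ge2$ the right side is thus
bounded by the value of $\|g_r\|^2$ at $\sigma=1$. By Eq.~(\ref{state}) this
value is at most
\[
\|u_{\alpha/3}\|^2+O(n^{-1/2+2\eta})=\mathcal E(\alpha)+O(n^{-1/2+2\eta}).
\]
At the same times $\mathcal R(t)=O(n^{-1/2+\eta})$, by Eqs.~(\ref{osc}) and
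(\ref{Rex}). This proves Eq.~(\ref{III}). Finally, $\mathcal E$ is positive
and decreases from $\mathcal E(0)=1$ to $\mathcal E(\infty)=0$, which gives the
last assertion of (iii).

\section{HOGH of Order $r$: Frontier Wavelength and Laser Heating}

Fix a tolerance $0<\delta<1$. Let $\lambda_r(\delta)$ be the smallest length
such that $E_r\le\delta$ at all longer wavelengths. Since $\mathcal E'<0$,
there is a unique $\alpha_\delta$ with $\mathcal E(\alpha_\delta)=\delta$.
Equation (\ref{III}) then gives, in physical units,
\begin{equation}
\lambda_r(\delta)=2\pi\alpha_\delta\,\frac{v_0\theta}{r^{3/2}}
\left[1+O(r^{-1/2+\eta})\right].
\label{front}
\end{equation}
This is the criterion that replaces Eq.~(\ref{conj}). The status of the
conjecture depends on which Maxwell times are used in it.

(a) With the times of Eq.~(\ref{pub}), $\lambda_{(r,r+1)}\simeq5x\Lambda r^{-2}$.
Take $\lambda=\Lambda r^{-7/4}$. Then $\lambda/\lambda_{(r,r+1)}\to\infty$, but
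$\alpha\to0$ and so $E_r\to1$. The error becomes as large as the initial
signal. For the contraction (\ref{contr}) \emph{the conjecture is therefore
false at large order for every finite mass ratio}, whatever numerical factor
is put in front of $v_0$.

(b) With relaxation times such as $\theta_\ell^*$, which are at least
$\theta/\ell$ at degree $\ell$, one has $\lambda_{(r,r+1)}\ge c\Lambda/r$. By
Eq.~(\ref{I}), the error above this wavelength vanishes faster than any power
of $1/r$. The conjectured condition is then \emph{sufficient}, but it
overestimates the frontier by a factor at least of order $\sqrt r$.

For Brownian particles $\mathcal E=e^{-2\alpha/3}$ for every $\phi$, and
$\theta_\ell^*=\theta/\ell$. Equation (\ref{front}) can be written
\begin{equation}
\lambda_r(\delta)^2\simeq\frac{[3\pi\ln(1/\delta)]^2}{r}\;
v_0^2\,\theta_r^*\theta_{r+1}^* .
\end{equation}

For finite $x$ the dependence on the tolerance is of another kind. Take a
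periodic heating pattern, with $\phi=(v^2-3)/\sqrt6$. Then
\begin{equation}
\ln\mathcal E(\alpha)\simeq-\tfrac56\left(18\pi x^3\alpha^2\right)^{1/5}
\qquad(\alpha\to\infty).
\label{tail}
\end{equation}
To see this, note from Appendix A that $D_{11}\ge D_\parallel$, where
$D_\parallel\simeq c_xv^{-3}$ at large $v$ and $c_x=3\sqrt{\pi/2}\,x^{3/2}$.
The function $v^2/2+2\alpha c_x/(3v^3)$ has its minimum $5v_*^2/6$ at
$v_*=(2\alpha c_x)^{1/5}$. Laplace's method for the radial integral gives the
upper bound in Eq.~(\ref{tail}). For the lower bound, restrict the integral
to $|v_1-v_*|\le1$ and $v_\perp\le1/v_*$. There
$D_{11}\le D_\parallel+O(v_*^{-4})$ and $\phi^2\ge1$, and the volume of the
region is a power of $v_*$.

Thus $\alpha_\delta$ grows as $[\ln(1/\delta)]^{5/2}$, and not as
$\ln(1/\delta)$. The weak echo is carried by fast particles moving along
$\mathbf k$. A model with constant diffusion coefficient misses them, and
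underestimates the order needed for high accuracy.

Consider finally the laser spot of Ref.~\cite{Rod}, a Gaussian heating profile
of width $r_0$. It is a superposition of modes with the positive weight
$e^{-k^2r_0^2/\Lambda^2}$. Since $V_r$, $L$ and $\phi$ are rotation invariant,
Eq.~(\ref{I}) may be integrated with this weight. At all points and all
times, the error in the temperature, relative to its initial peak excess, is
then at most
\begin{equation}
C_p\left(\frac{1+\Lambda/r_0}{r^{3/2}}\right)^{p}.
\end{equation}
An order $r\gg(1+\Lambda/r_0)^{2/3}$ is therefore sufficient. We claim
necessity only for periodic patterns, since the modes of a spot produce
their echoes at different times.

\section{Concluding Remarks}

We have determined the error of the contraction of description for a dilute
solute in a thermal bath, uniformly in time and in wavelength. At large order
it equals the height of the first spurious echo, which is the Maxwellian
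average $\mathcal E(\alpha)$. The frontier wavelength is given by
Eq.~(\ref{front}). Its exponent is the same for all mass ratios, while its
coefficient depends on the whole function $D_{11}(\mathbf v)$.

The results concern Eq.~(\ref{kin}) in an unbounded or periodic medium, with
the closure (\ref{contr}). Their physical use requires wavelengths much
larger than the range of the potential. The constants in the remainders have
not been evaluated, so no numerical accuracy is claimed at a given low order.
Walls, collisions between solute particles, and closures that add damping of
their own \cite{HP,Parker,Cai} are not covered.

\appendix

\section{The Kinetic Coefficients}

The eigenvalues of $D$ along and across $\mathbf v$ are
\begin{equation}
D_\parallel=3\int_0^1d\mu\,\mu^2e^{-\mu^2v^2/2x},\qquad
D_\perp=\frac32\int_0^1d\mu\,(1-\mu^2)e^{-\mu^2v^2/2x}.
\end{equation}
Both are at most $1$. The functions $1-3\mu^2$ and $e^{-\mu^2v^2/2x}$ are
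nonincreasing on $[0,1]$, and the first has zero mean. Hence
$D_\perp\ge D_\parallel$. Moreover
$v^3D_\parallel=3\int_0^vds\,s^2e^{-s^2/2x}$, which tends to $c_x$ for finite
$x$. This proves Eq.~(\ref{Dbound}), and also
\begin{equation}
\nabla\cdot(D\mathbf v)=3e^{-v^2/2x}\le3D_\parallel .
\label{div}
\end{equation}

From Eq.~(\ref{D}), $\nabla\cdot D=-D\mathbf v/x$. Thus
\begin{equation}
L=-\sum_{i,j}D_{ij}a_ia_j+(1+1/x)\,(D\mathbf v)\cdot\nabla .
\label{nondiv}
\end{equation}
All derivatives of positive order of these coefficients are bounded. The
same holds for $D^{1/2}$. Indeed, for finite $x$ and large $v$, the two
eigenvalues are finite sums of negative powers of $v$, with positive leading
coefficients, plus Gaussian remainders.

The diffusion $\mathbf V(t)$ generated by $-L$ therefore depends smoothly on its
starting point, and its derivatives have bounded moments on finite time
intervals \cite{Kunita}. The Feynman-Kac formula
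$g=\mathbb E\,[\phi(\mathbf V(t))\exp(-ik\int_0^tV_1\,dt')]$ then shows that $g$
is smooth, with all derivatives polynomially bounded in $\mathbf v$ on finite
time intervals. This justifies the integrations by parts made in this paper.

To obtain Eq.~(\ref{Mt}), let $\psi_\ell=\mathrm{He}_\ell(v_1)/\sqrt{\ell!}$,
so that $\|\psi_\ell\|_L^2=\ell\langle\psi_{\ell-1},D_{11}\psi_{\ell-1}\rangle$.
By Mehler's formula, $(1-z)\gamma\sum_lz^l\psi_l^2$ is the normalized Gaussian
with variance $(1+z)/(1-z)$ along the first axis and unit variance across it.
We average Eq.~(\ref{D}) with it and put $b=2\mu^2/(1+x)$. The result is
\begin{equation}
\sum_{l\ge0}z^l\langle\psi_l,D_{11}\psi_l\rangle
=3\sqrt{\frac{x}{1+x}}\int_0^1\frac{\mu^2\,d\mu}{\sqrt{(1-z)(1-z+bz)}} .
\end{equation}
The inverse square root equals
$\pi^{-1}\int_0^\pi d\varphi\,[1-z(1-b\sin^2\varphi)]^{-1}$, and expansion in
$z$ gives Eq.~(\ref{Mt}). For finite $x$ the integral over $\varphi$ in
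Eq.~(\ref{Mt}) is asymptotic to $(\pi/b\ell)^{1/2}$ and bounded by a constant
times this quantity. This gives the stated behavior at large $\ell$.

\section{Proof of Eqs.~(\ref{Poin}) and (\ref{reg})}

We use weighted energy estimates of the kind introduced for the Landau
equation by Guo \cite{Guo}, and the density-current cross term that is standard
in hypocoercivity \cite{DMS}. We write $\bar k=1+k$. Time integrals run from
$0$ to an arbitrary upper limit.

\emph{Three inequalities.} Since $\tilde F=NN^{-1}\tilde F$,
Eq.~(\ref{Dbound}) gives
\[
|\langle F,\tilde f\rangle|=|\langle\nabla N^{-1}\tilde F,\nabla f\rangle|
\le C\|w^2\nabla N^{-1}\tilde F\|\,\|f\|_L\le C\|F\|_1\|f\|_L .
\]
This is Eq.~(\ref{Poin}). Take $F=\zeta^2\tilde f$, with $\zeta$ real, smooth
and of compact support. Then $\|F\|_1\le C(\|\zeta\tilde f\|+\|f\|_L)$, and so
\begin{equation}
\|\zeta\tilde f\|\le C\|f\|_L .
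\label{ball}
\end{equation}
Next, expand $\int d^3v\,\gamma D_\parallel|\partial_vf-vf/2|^2\ge0$, where
$\partial_v$ is the radial derivative. Integrating the cross term by parts
and using Eq.~(\ref{div}), we get
\begin{equation}
\int d^3v\,\gamma\,D_\parallel(v^2-6)|f|^2\le4\|f\|_L^2 .
\label{Hardy}
\end{equation}

\emph{The density.} The energy identity gives $\|g\|\le1$ and
$\int dt\,\|g\|_L^2\le1/2$. Put $\rho=\langle1,g\rangle$ and
$I=\langle v_1,g\rangle$. Then
\[
\dot\rho=-ikI,\qquad
\dot I=-ik\rho-ik\langle v_1^2,\tilde g\rangle-\langle Lv_1,\tilde g\rangle .
\]
By Eq.~(\ref{Poin}), $|I|\le C\|g\|_L$ and
\[
\frac{d}{dt}\,\mathrm{Im}(\bar\rho I)
\le-k|\rho|^2+Ck\|g\|_L^2+C\bar k\,|\rho|\,\|g\|_L .
\]
We multiply by $k$, apply Young's inequality and integrate. Since
$|\bar\rho I|\le1$,
\begin{equation}
k^2\int dt\,(|\rho|^2+|I|^2)\le C\bar k^2 .
\label{rho}
\end{equation}

\emph{Weights.} We have $(\partial_t+A)\tilde g=ik(I-v_1\rho)$. For $q\ge1$ put
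$f=w^q\tilde g$ and $Z=q^2\int d^3v\,\gamma D_\parallel|f|^2$. The weight is
radial and $|\nabla w^q|\le qw^q$. Hence
\[
\mathrm{Re}\,\langle w^{2q}\tilde g,L\tilde g\rangle
=\|f\|_L^2-\int d^3v\,\gamma\,|\tilde g|^2\,\nabla w^q\cdot D\nabla w^q
\ge\|f\|_L^2-Z .
\]
In the region $v^2\ge6+16q^2$ one has $q^2\le(v^2-6)/16$. Using
Eq.~(\ref{Hardy}), and Eq.~(\ref{ball}) on the remaining ball, we find
$Z\le\frac14\|f\|_L^2+C\|g\|_L^2$. The source term is estimated by
Eq.~(\ref{Poin}). Altogether,
\[
\tfrac12\tfrac{d}{dt}\|f\|^2+\tfrac34\|f\|_L^2
\le C\|g\|_L^2+Ck(|\rho|+|I|)\|g\|_L .
\]
With Eq.~(\ref{rho}) this gives $\int dt\,(\|f\|_L^2+Z)\le C\bar k$.

By Eq.~(\ref{Dbound}), $\|f\|_L^2+Z$ controls both $\|w^{q-3/2}\tilde g\|^2$ and
$\|w^{q-3/2}\nabla g\|^2$. With the notation $Y_{p,q}=\|w^q\nabla^pg\|^2$, we
have shown that for every $q$
\begin{equation}
\int dt\,Y_{1,q}\le C\bar k,\qquad k^2\int dt\,Y_{0,q}\le C\bar k^3 .
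\label{base}
\end{equation}

\emph{Derivatives.} Apply a derivative $\partial^\nu$ of order $p\ge1$ to
Eq.~(\ref{exact}), and take the product with $w^{2q}\partial^\nu g$. By
Eq.~(\ref{nondiv}), $[\partial^\nu,L]g$ is a combination of derivatives of $g$
of orders $1$ to $p+1$, with bounded coefficients. Those of order $p+1$
contribute at most $C(Y_{p,q+3/2}\,Y_{p+1,q-3/2})^{1/2}$. The term
$L\partial^\nu g$, summed over $\nu$, contributes at least
$cY_{p+1,q-3/2}-CY_{p,q}$. The commutator with $ikv_1$ contributes at most
$Ck(Y_{p,q}Y_{p-1,q})^{1/2}$. By Young's inequality,
\begin{equation}
\frac{d}{dt}Y_{p,q}+cY_{p+1,q-3/2}
\le C\sum_{l=1}^pY_{l,q+3/2}+Ck^2Y_{p-1,q} .
\end{equation}
Starting from Eq.~(\ref{base}), induction on $p$, for all $q$ at once, gives
\[
\sup_tY_{p,q}+\int dt\,Y_{p+1,q}\le C\bar k^{2p+1}.
\]
Equation (\ref{reg}) follows on taking $q=0$ and using Eq.~(\ref{fall}).

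\section{Free Motion in the Contracted Description}

\emph{Proof of Eq.~(\ref{loc}).} Let $s=|\xi|\sqrt n\le\sqrt n-n^\eta$, and let
$f_0$ be the projection of $f$ on $N\le n^{2\eta}/4$. By Eq.~(\ref{fall}),
$\|\nabla^lf_0\|\le(n^\eta/2)^l\|f\|$. Leibniz's rule then gives
$\|\nabla^qT_\xi f_0\|\le(s+n^\eta/2)^q\|f\|$.

Take $q=\lfloor\sqrt n\rfloor$, so that $\sqrt{n-q}\ge\sqrt n-1$. Using
Eq.~(\ref{fall}) once more,
\[
\|(1-P)T_\xi f_0\|\le\left(\frac{\sqrt n-n^\eta/2}{\sqrt n-1}\right)^{q}\|f\|
\le Ce^{-n^\eta/4}\|f\| .
\]
Also $\|f-f_0\|\le Cn^{-\eta p}\|f\|_p$. Hence
$\|(1-P)T_\xi f\|\le Cn^{-6}\|f\|_p$. Combining this with
$\|T_\xi f\|_4\le Cn^2\|f\|_4$ and $\|F\|_2^2\le\|F\|\,\|F\|_4$, we obtain
Eq.~(\ref{loc}).

\emph{Proof of Eq.~(\ref{free}).} We have
\[
(\partial_\xi+i\sqrt nX)PT_\xi f=-i\sqrt n\,Pv_1(1-P)T_\xi f .
\]
Integrating, and using Eq.~(\ref{loc}), we get for regular $\xi$ of either sign
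\begin{equation}
\|U(\xi)Pf-T_\xi f\|\le Cn^{-3/2}\|f\|_p .
\label{short}
\end{equation}

It remains to treat a full period. On the subspace $N_\perp=l$ of
$\mathcal P_n$, the operator $X$ acts as the Jacobi matrix of the first $n-l+1$
Hermite polynomials in $v_1$. Its eigenvalues are the zeros of
$\mathrm{He}_{n-l+1}$ \cite{Szego}. The function
$\Psi(z)=\mathrm{He}_{n-l+1}(z)e^{-z^2/4}$ satisfies
\[
\Psi''+\left(n-l+\tfrac32-\tfrac14z^2\right)\Psi=0 .
\]
Introduce the Pr\"ufer phase by $\Psi=\varrho\sin\vartheta$ and
$\Psi'=\sqrt n\,\varrho\cos\vartheta$. Then
\[
\vartheta'=\sqrt n+n^{-1/2}\left(\tfrac32-l-\tfrac14z^2\right)\sin^2\vartheta .
\]
At a zero of $\Psi$ we have $e^{2i\vartheta}=1$. By parity,
$e^{2i\vartheta(0)}=(-1)^{n-l}$. Every eigenvalue $z$ therefore satisfies
\begin{equation}
\left|e^{-2i\sqrt nz}-(-1)^{n-l}\right|
\le2n^{-1/2}\left[(l+\tfrac32)|z|+\tfrac1{12}|z|^3\right].
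\end{equation}

Since $P$ commutes with $N$, $\|Xf\|_p\le C\|f\|_{p+1}$ uniformly in $n$. The
joint spectral decomposition of $X$ and $N_\perp$ then gives
\[
\|(U(2)-S)Pf\|\le Cn^{-1/2}\left(\|(1+N_\perp)Xf\|+\|X^3f\|\right)
\le Cn^{-1/2}\|f\|_3 .
\]
The operators $U(2)$ and $S$ are unitary and commute. Hence
$\|(U(2j)-S^j)Pf\|\le C|j|n^{-1/2}\|f\|_3$. Together with Eq.~(\ref{short})
this proves Eq.~(\ref{free}).

\emph{Proof of Eq.~(\ref{harm}).} Every homogeneous polynomial is uniquely a
harmonic one plus a multiple of $v^2$. The space $V_r$ contains only spherical
harmonics of order at most $r$. Its orthogonal complement in $\mathcal P_n$ is
therefore spanned by the homogeneous harmonic polynomials of degrees $n-1$
and $n$.

Let $H$ be such a polynomial, of degree $d$. Then $NH=dH$, because
$N=-\nabla\cdot\nabla+\mathbf v\cdot\nabla$. Let $H_l$ be its component with
$N_\perp=l$. Harmonicity means $a_1^2H_l=-(a_2^2+a_3^2)H_{l+2}$, and so
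\[
\sqrt{(d-l)(d-l-1)}\,\|H_l\|\le2(l+2)\|H_{l+2}\| .
\]
Applying this twice gives $\|H_l\|\le C(1+l)^2n^{-2}\|H_{l+4}\|$ for $l\le n/2$
and large $n$. For $l>n/2$ we have simply $(1+l)^{-2}\le4n^{-2}$. Summing
squares over $l$,
\[
\|(1+N_\perp)^{-2}H\|\le Cn^{-2}\|H\| .
\]
Equation (\ref{harm}) follows by duality.

\end{document}
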